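\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{{\bf x}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{\textbf{Why are optimal locally repairable codes short?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code has locality $r$ if each of its symbols can be computed from at most $r$ others, and it is an \emph{optimal} locally repairable code (LRC) if it meets the Singleton-type bound for this locality. Guruswami, Xing and Yuan proved that a $q$-ary optimal LRC of distance $d\ge5$ has length at most roughly $O(dq^3)$. Most of their argument goes into partitioning the coordinates into recovery sets.

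\smallskip
We give a short proof that needs no information on how the recovery sets overlap. It also gives more: every optimal LRC with $d\ge 5$ has length at most $d+8q^3$, with no side conditions and no loss in the exponent when $4\mid d$. The smaller exponent $3-4/(d-1)$ for $d\equiv1\pmod 4$ comes from the same count.
\end{abstract}

\section{Introduction}

In a distributed storage system, a lost symbol should be cheap to rebuild, and the data should still survive many simultaneous losses. Locally repairable codes (LRCs) measure these two demands by the locality $r$ and the minimum distance $d$. Gopalan, Huang, Simitci and Yekhanin \cite{GHSY12} showed that a linear code of length $n$, dimension $k$ and locality $r$ satisfies
\begin{equation}\label{eq:singleton}
d\le n-k-\left\lceil \frac kr\right\rceil+2 .
\end{equation}
Linear codes with equality in \eqref{eq:singleton} are called \emph{optimal} LRCs. Tamo and Barg \cite{TB14} constructed such codes with length close to the field size $q$, and for $d=3,4$ the length can be arbitrarily large over a fixed field \cite{LXY19}.

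Guruswami, Xing and Yuan \cite[Theorems 1.1 and 3.2]{GXY19} discovered that the length is bounded once $d\ge5$. Assuming $n\ge\Omega(dr^2)$, they proved
\begin{equation}\label{eq:gxy}
n=\begin{cases}
O\big(dq^{3-4/(d-1)}\big) & \text{if } d\equiv 1 \pmod 4,\\
O\big(dq^{3}\big) & \text{if } d\equiv 2,3 \pmod 4,\\
O\big(dq^{3+4/(d-4)}\big) & \text{if } d\equiv 0 \pmod 4.
\end{cases}
\end{equation}
Their proof first shows that, when $(r+1)\mid n$, the coordinates split into disjoint recovery sets. It then applies the Hamming bound to differences of parity-check columns within each set. Other lengths are treated separately.

Cai, Miao, Schwartz and Tang \cite{CMST20} weakened the size hypothesis to $k\ge\Omega(r^2)$ by proving another partition theorem. Xing and Yuan \cite{XY19} obtained $n=O(q^3)$ for all $d\ge5$ when $(r+1)\mid n$, $n\ge\Omega(dr^2)$ and the recovery sets are disjoint (see also \cite[Proposition 1.2]{LWXY22}). The closest result to ours is due to Liu, Wu, Xing and Yuan \cite[Theorem 1.4(iv)]{LWXY22}, who prove \eqref{eq:gxy} without disjointness when $dr=o(n)$. They work with a complete cover of the coordinates by local parity checks, whose size is not known in advance. Both \cite{XY19} and \cite{LWXY22} also give smaller exponents for special parameters, such as small $r$, which we do not pursue.

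\medskip\noindent\textbf{Our Results.}
We give a short, self-contained proof of the following strengthening of \eqref{eq:gxy}.

\begin{theorem}[Length of optimal LRCs]\label{thm:intro}
Every optimal LRC over $\F_q$ with locality $r$ and distance $d\ge5$ has length
\[
n\le d+8q^3 .
\]
If $d=4t+1$ for an integer $t$, then also $n\le d+2r+8t\,q^{3-1/t}$.
\end{theorem}

The term $2r$ is negligible under the hypothesis of \cite{GXY19}, and Remark~\ref{rmk:r} removes it. To our knowledge, a cubic bound for all $d\ge5$ without side conditions has not appeared before.

The simplification comes from \emph{not} covering all the coordinates. We keep exactly $\lceil k/r\rceil-1$ or $\lceil k/r\rceil$ local checks, each solved for a symbol that occurs in no other. Optimality then says exactly how much redundancy is left. The checks involve the remaining symbols only about $k$ times in total, so about $k/2$ or more of these symbols occur at most once, whatever the overlaps are. This is all that sphere packing requires. Moreover, $\lceil k/r\rceil-1$ checks miss at least $d$ symbols entirely, and deleting $d-5$ of these reduces every distance to $5$. Thus the proof has no partition theorem, no estimate on the size of a cover from above, no discussion of $n$ modulo $r+1$, and only one form of the Hamming bound.

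The individual ingredients are known. The use of words of weight two in the Hamming bound is the idea behind \cite[Theorem 3.2]{GXY19}. Minimal covers by local checks, sphere packing in the space they define, and the removal of multiply covered coordinates by double counting all appear, for binary codes, in the work of Wang, Zhang and Lin \cite{WZL17}. Stopping at $\lceil k/r\rceil-1$ checks is the usual way to prove \eqref{eq:singleton}; see \cite{GHSY12,HXS+20}. Deleting whole disjoint recovery sets to lower the distance is used in \cite{CMST20}. Our contribution is to run the packing argument on the truncated family of checks, where the puncturing is free and the overlaps need no analysis.

\medskip\noindent\textbf{Organization of the paper.}
Section 2 puts the local checks in systematic form. Section 3 proves Theorem~\ref{thm:intro} and deduces \eqref{eq:gxy}.

\section{Preliminaries}

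We write $[n]=\{1,\dots,n\}$. An $[n,k,d]_q$ code is a subspace of $\F_q^n$ of dimension $k\ge1$ and minimum distance $d$. The weight of a vector is its number of nonzero entries.

\begin{defn}
An $[n,k,d]_q$ code $C$ has \emph{locality} $r\ge1$ if for each $i\in[n]$ there is a set $I\subseteq[n]\setminus\{i\}$ with $|I|\le r$ such that the symbol $c_i$ of a codeword is determined by the symbols $c_j$, $j\in I$. A \emph{local check} is a word of $C^\perp$ of weight at most $r+1$.
\end{defn}

In this situation, the linear form $c_i$ on $C$ vanishes wherever all the forms $c_j$, $j\in I$, vanish, so it is a linear combination of them. Hence every coordinate lies in the support of a local check.

\begin{lemma}\label{lem:systematic}
Let $C$ be an $[n,k,d]_q$ code with locality $r$, and let $0\le\ell\le\lceil k/r\rceil$. After a permutation of the coordinates, every codeword has the form $(A\bx,\bx)$ with $\bx\in\F_q^{n-\ell}$, where $A$ is a fixed $\ell\times(n-\ell)$ matrix with at most $r\ell$ nonzero entries.
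\end{lemma}

\begin{proof}
Take an inclusion-minimal family of local checks whose supports cover $[n]$. If it has $s$ members, then $n\le s(r+1)$. By minimality, each check involves a coordinate that no other check in the family involves. Solving for these $s$ coordinates expresses each of them as a linear combination of at most $r$ of the other $n-s$ coordinates. Therefore $k\le n-s\le rs$, and so $s\ge\lceil k/r\rceil\ge\ell$. Keep $\ell$ of the $s$ equations.
\end{proof}

\section{Bounding the Length}

\subsection{A packing lemma}

The following form of the Hamming bound involves neither locality nor optimality.

\begin{lemma}\label{lem:packing}
Let $h\ge t\ge1$ be integers, and let $A$ be a matrix over $\F_q$ with $k+h$ columns and at most $w$ nonzero entries. If the space $V=\{(A\bx,\bx):\bx\in\F_q^{k+h}\}$ contains a code $D$ of dimension $k$ and distance greater than $4t$, then
\[
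k-\frac w2\le 2t\,q^{h/t-1}.
\]
\end{lemma}

\begin{proof}
Call a column of $A$ \emph{light} if it has at most one nonzero entry. At most $w/2$ columns are not light, so the number $N$ of light columns is at least $k-w/2$.

If $\bx$ has weight $t$ and is supported on light columns, then $(A\bx,\bx)$ has weight at most $2t$. Two such words are at distance at most $4t$, so distinct ones lie in distinct cosets of $D$ in $V$. There are $q^h$ cosets, whence
\begin{equation}\label{eq:packing}
\binom Nt(q-1)^t\le q^h .
\end{equation}
If $N\ge t$, then $\binom Nt\ge (N/t)^t$ and $q-1\ge q/2$ give $N\le 2t\,q^{h/t-1}$. If $N<t$, the same bound holds because $h\ge t$.
\end{proof}

\subsection{Proof of the main theorem}

Put $m=\lceil k/r\rceil$. Equality in \eqref{eq:singleton} reads
\begin{equation}\label{eq:opt}
n=k+m+d-2 .
\end{equation}
Since $m\le k$, we have $n\le d+2k$. Theorem~\ref{thm:intro} therefore follows from these bounds on the dimension.

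\begin{theorem}\label{thm:main}
Let $C$ be an optimal $[n,k,d]_q$ LRC with locality $r$ and $d\ge5$. Then
\begin{itemize}
\item[{\rm (i)}] $k\le 4q^3$;
\item[{\rm (ii)}] $k\le r+4t\,q^{3-1/t}$ if $d=4t+1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{lem:systematic} with $\ell=m-1$. By \eqref{eq:opt}, the matrix $A$ has $k+d-1$ columns. It has at most $r(m-1)\le k-1$ nonzero entries, so at least $d$ of its columns are zero. Delete $d-5$ zero columns from $A$, and delete the corresponding coordinates from $C$. The resulting code has dimension $k$ and distance at least $5$. Its words have the form $(A'\bx',\bx')$, where $A'$ is the remaining matrix with $k+4$ columns. Lemma~\ref{lem:packing} with $t=1$, $h=4$ and $w=k$ gives $k/2\le 2q^3$.

(ii) Apply Lemma~\ref{lem:systematic} with $\ell=m$. Now $A$ has $k+d-2=k+4t-1$ columns and at most $rm<k+r$ nonzero entries. Lemma~\ref{lem:packing} with $D=C$, $h=4t-1$ and $w=k+r$ gives $(k-r)/2\le 2t\,q^{3-1/t}$.
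\end{proof}

\begin{cor}\label{cor:gxy}
The bound \eqref{eq:gxy} holds, with absolute implied constants, for every optimal LRC with $d\ge5$ and $n\ge4r$.
\end{cor}

\begin{proof}
For $d\not\equiv1\pmod4$, use $n\le d+8q^3$. For $d=4t+1$, use $2r\le n/2$ in the second bound of Theorem~\ref{thm:intro} to get $n\le 2d+16t\,q^{3-1/t}$, and note that $1/t=4/(d-1)$.
\end{proof}

The precise hypothesis of \cite[Theorem 3.2]{GXY19} is that $(r+1)\mid n$ and
\[
\frac n{r+1}\ge(d-2-f)(3r+2)+f+1,\qquad\text{where } f=\left\lfloor\frac{d-2}{r+1}\right\rfloor .
\]
As $d-2-f\ge1$, this forces $n\ge 6(r+1)$, so Corollary~\ref{cor:gxy} contains that theorem. In particular, $n=O(q^2)$ for $d=5$ and $n=O(q^{2.5})$ for $d=9$. For $d=8$, Theorem~\ref{thm:intro} gives $O(q^3)$ in place of $O(q^4)$.

The proof is now complete. The remarks below record optional refinements.

\begin{rmk}[The term $2r$]\label{rmk:r}
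Let $d=4t+1$. If $k>2r$, then (ii) gives $k\le 8t\,q^{3-1/t}$. If $k\le2r$, then $m\le2$, and deleting any $d-3$ coordinates leaves a code of distance at least $3$ and redundancy $m+1\le3$. Its parity-check columns are pairwise linearly independent, so $k\le q^2+q+1$. In both cases $n\le d+16t\,q^{3-1/t}$. Hence \eqref{eq:gxy} holds for all optimal LRCs with $d\ge5$, even without the condition $n\ge4r$.
\end{rmk}

\begin{rmk}[The term $d$]
Repetition codes are optimal LRCs with $n=d$, so some dependence on $d$ is necessary. However, Hao et al.\ \cite{HXS+20} proved that an optimal LRC with $k>r$ and $d>2$ has $d\le2q$. Thus $n\le 8q^3+2q$ whenever $k>r$ and $d\ge5$.
\end{rmk}

\begin{rmk}[Constants]
We rounded freely above, and the explicit inequalities inside the proof of \cite[Theorem 3.2]{GXY19} have smaller absolute constants in some cases. A closer count recovers their leading terms.

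In (i), let $A'$ have $N_0\ge5$ zero columns and $N_1$ columns of weight one. Counting nonzero entries gives $2N_0+N_1\ge 2(k+4)-(k-1)=k+9$. The number of nonzero words $(A'\bx',\bx')$ of weight at most two is at least
\[
(N_0+N_1)(q-1)+\binom{N_0}2(q-1)^2\ge(k+9)(q-1).
\]
They lie in distinct nonzero cosets, of which there are $q^4-1$. Hence $k\le q^3+q^2+q-8$.

In (ii), keep all $s$ equations in the proof of Lemma~\ref{lem:systematic}, as in \cite{WZL17}. Then $A$ has $k+h$ columns, where $0\le h=d-2-(s-m)\le d-2$, and none of them is zero. So at most $rs-k<(d-1)r$ columns are not light, and \eqref{eq:packing} gives $k\le(d-1)r+t\,q^{4-1/t}/(q-1)$.

Both estimates convert into bounds on the length through $n\le\frac{r+1}{r}k+d-1$.
\end{rmk}

\end{document}
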